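\documentclass{article}

\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\de}{\mathrm{\,d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A sharp refinement and linear stability of the Kendall bound\\ for Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rockel proved that Chatterjee's rank correlation \(\xi\) is at most Kendall's \(\tau\) for stochastically increasing copulas.
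We prove the stronger chain
\(\xi\leq\frac13\xi+\frac23\psi\leq\tau\),
where \(\psi\) is Spearman's footrule, under a strictly weaker assumption.
The new lower bound for \(\tau\) is attained at every possible value of \((\xi,\psi)\).
Under the same assumption, \(\xi=\tau\) holds only for ordinal sums of product copulas.
For stochastically increasing copulas this characterization is stable with the optimal rate: the gap \(\tau-\xi\) lies between \(1/5\) and \(6\) times the \(D_1\)-distance to these ordinal sums.
Finally, we extend the Kendall bound to any number of predictors with a totally positive density, where \(\xi\) is sharply bounded by the sum of the Kendall correlations between the response and the predictors.
\end{abstract}

\section{Introduction}

Chatterjee's rank correlation \(\xi\), see \cite{chatterjee,dette}, measures how close a response is to being a function of a predictor.
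Kendall's \(\tau\), Spearman's \(\rho\) and Spearman's footrule \(\psi\) measure monotone association instead.
In general a large value of \(\xi\) does not force any monotone association, but under positive dependence it does.

Let \(C\) be a stochastically increasing (SI) bivariate copula; definitions are collected in Section~\ref{sec:prelim}.
Then \(\tau(C)\leq\rho(C)\) by \cite{caperaa} and \(\xi(C)\leq\rho(C)\) by \cite{ansari-rho}.
Confirming a conjecture from \cite{ansari-families}, Rockel \cite[Thm.~1.1]{rockel-kendall} proved the Kendall bound
\begin{equation}\label{eq:kendall}
    \xi(C)\leq\tau(C).
\end{equation}
He also showed that ordinal sums of product copulas attain equality, and that SI cannot be replaced by the left-tail decreasing (LTD) and right-tail increasing (RTI) conditions.
For lower semilinear copulas, \eqref{eq:kendall} had been obtained in \cite{fuchs}.
As for the footrule, the set of pairs \((\xi(C),\psi(C))\) attained by SI copulas is
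\begin{equation}\label{eq:region}
    \mathcal R:=\{(x,y)\in[0,1]^2: y^2\leq x\leq y\},
\end{equation}
see \cite[Thm.~2.4]{rockel-footrule}, where the inequality \(\xi\leq\psi\) is derived from \cite{siburg}.

Our first result strengthens the conclusion of \eqref{eq:kendall} and weakens its hypothesis.
For \(u\neq v\), put
\begin{equation}\label{eq:sigma}
    \sigma_v(u):=\frac{C(u,v)-C(v,v)}{u-v}.
\end{equation}
If \((U,V)\sim C\), this is the probability of \(V\leq v\) given that \(U\) lies between \(u\) and \(v\).
We call \(C\) \emph{diagonal-chord decreasing} (\emph{DCD}) if, for every \(v\in(0,1)\), the function \(\sigma_v\) is non-increasing on \([0,1]\setminus\{v\}\).
SI requires the chords of \(C(\cdot,v)\) from \emph{every} base point to have non-increasing slopes.
LTD requires this only for the base point \(0\), RTI only for the base point \(1\), and DCD only for the base point \(v\).
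Thus SI implies DCD, whereas DCD implies neither LTD nor RTI, see Example~\ref{ex:dcd}.

\begin{theorem}[DCD implies \(\xi+2\psi\leq3\tau\)]\label{thm:main}
If \(C\) is DCD, in particular if \(C\) is SI, then
\begin{equation}\label{eq:main}
    \xi(C)\leq\frac{\xi(C)+2\psi(C)}{3}\leq\tau(C).
\end{equation}
The pairs \((\xi,\psi)\) attained by DCD copulas form the set \(\mathcal R\), and for every \((x,y)\in\mathcal R\) there is an SI copula with \(\xi=x\), \(\psi=y\) and \(\tau=(x+2y)/3\).
\end{theorem}

Theorem~\ref{thm:main} thus determines the whole lower boundary of the \((\xi,\psi,\tau)\)-region, both for SI and for DCD copulas.
Since \(\xi\geq\psi^2\), it also gives the sharp bound \(\tau\geq(\psi^2+2\psi)/3\) on these classes.
This exceeds the bound \(\tau\geq(4\psi-1)/3\) for general copulas from \cite{kokol} by \((1-\psi)^2/3\).
The proof rests on an identity, valid for all copulas, which writes \(3\tau-\xi-2\psi\) as an expected gap between a section of \(C\) and its tangent.

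Our second result describes all cases of equality and of near equality in \eqref{eq:kendall}.
Let \(\OO\) be the set of ordinal sums of product copulas, and let
\[
    D_1(C,B):=\int_0^1\!\!\int_0^1|\partial_1C-\partial_1B|\de u\de v,
    \qquad
    D_1(C,\OO):=\inf_{O\in\OO}D_1(C,O),
\]
where \(D_1\) is the metric of \cite{trutschnig}.

\begin{theorem}[Linear stability and equality]\label{thm:stability}
If \(C\) is SI, then
\begin{equation}\label{eq:stability}
    \tfrac15\,D_1(C,\OO)\leq\tau(C)-\xi(C)\leq6\,D_1(C,\OO).
\end{equation}
Moreover, a DCD copula \(C\) satisfies \(\xi(C)=\tau(C)\) if and only if \(C\in\OO\).
\end{theorem}

Since \eqref{eq:stability} is two-sided, the linear rate is optimal.
We do not claim that the constants \(1/5\) and \(6\) are optimal, and we do not determine the upper boundary of the \((\xi,\psi,\tau)\)-region.
The main ingredient for the lower bound in \eqref{eq:stability} is a triangle inequality for the square root of the Kendall comparison of ordered distributions.
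It allows us to group the conditional laws of \(C\) into blocks by a clustering argument.

The third result extends the Kendall bound to the coefficient \(\xi(V|\bU)\) of Azadkia and Chatterjee \cite{azadkia} for a vector \(\bU=(U_1,\dots,U_d)\) of predictors.
Recall from \cite{karlin} that a density \(f\) is \(\mathrm{MTP}_2\) if \(f(x\vee y)f(x\wedge y)\geq f(x)f(y)\) for all \(x,y\).
This includes independent predictors and is no restriction for \(d=1\).

\begin{theorem}[Several predictors]\label{thm:multi}
Let \(U_1,\dots,U_d,V\) be uniform on \([0,1]\), let \(\bU\) have an \(\mathrm{MTP}_2\) density, and let \(V\) be stochastically increasing in \(\bU\).
Then
\[
    \xi(V|\bU)\leq\sum_{i=1}^d\tau(U_i,V)
    \qquad\text{and}\qquad
    \frac{\xi(V|\bU)+2\psi(T,V)}3\leq\sum_{i=1}^d\tau(U_i,V)
\]
for every measurable function \(T\) of \(\bU\) that is uniform on \([0,1]\).
For all \(t_1,\dots,t_d\geq0\) with \(\sum_it_i<1\), the first inequality is an equality for some such model with \(\tau(U_i,V)=t_i\) for all \(i\).
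\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:footrule} proves Theorem~\ref{thm:main}.
Section~\ref{sec:pairs} contains the inequalities for ordered distributions and the clustering lemma, neither of which involves copulas.
They are used in Section~\ref{sec:stability} to prove Theorem~\ref{thm:stability}.
Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}.

\section{Preliminaries}\label{sec:prelim}

A bivariate copula \(C\) is a distribution function on \([0,1]^2\) with uniform marginals, and \(\mu_C\) denotes its measure.
We write \(\Pi(u,v)=uv\) and \(M(u,v)=\min\{u,v\}\).
Fix a regular conditional distribution \(K_C\) of the second coordinate given the first, and put
\[
    h_v(t):=K_C(t,[0,v]),\qquad h_{v-}(t):=K_C(t,[0,v)).
\]
Then \(C(u,v)=\int_0^uh_v(t)\de t\), so \(h_v=\partial_1C(\cdot,v)\) a.e.\ and \(\int_0^1h_v(t)\de t=v\).
In the same way, we choose \(\partial_2C(\cdot,v)\) to be a distribution function for every \(v\).

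The copula \(C\) is \emph{SI} if every section \(C(\cdot,v)\) is concave, that is, if every \(h_v\) is non-increasing outside a null set.
It is \emph{LTD} if \(C(u,v)/u\) is non-increasing in \(u\), and \emph{RTI} if \((v-C(u,v))/(1-u)\) is non-increasing in \(u\), see \cite[Sec.~5.2]{nelsen}.

For \((U,V)\sim C\), the three coefficients are
\begin{align}
    \xi(C)&=6\int_0^1\E[h_v(U)^2]\de v-2
    =1-6\int_0^1\!\!\int_0^1h_v(t)(1-h_v(t))\de t\de v,\label{eq:xi}\\
    \psi(C)&=6\,\E[C(V,V)]-2
    =1-6\int_0^1(v-C(v,v))\de v,\label{eq:psi}\\
    \tau(C)&=4\,\E[C(U,V)]-1
    =1-4\int_0^1\!\!\int_0^1\partial_1C\,\partial_2C\de u\de v.\label{eq:tau}
\end{align}
We also write \(\tau(U,V)\) and \(\psi(U,V)\).
Primes on random variables denote an independent copy, so that \(\tau(C)=\E[\sgn(U-U')\sgn(V-V')]\).
For any two copulas \(B\) and \(C\),
\begin{equation}\label{eq:symmetry}
    \iint\partial_1B\,\partial_2C=\frac12-\int B\de\mu_C=\frac12-\int C\de\mu_B=\iint\partial_1C\,\partial_2B,
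\end{equation}
see \cite[Sec.~5.1.1]{nelsen}.

Let \((a_j,b_j)\) be at most countably many disjoint open subintervals of \([0,1]\).
The \emph{ordinal sum} of copulas \(C_j\) equals
\(a_j+(b_j-a_j)\,C_j\bigl(\frac{u-a_j}{b_j-a_j},\frac{v-a_j}{b_j-a_j}\bigr)\)
on \((a_j,b_j)^2\) and equals \(M\) elsewhere.
The last expressions in \eqref{eq:xi}--\eqref{eq:tau} show that an ordinal sum \(C\) satisfies
\begin{equation}\label{eq:scaling}
    1-\theta(C)=\sum_j(b_j-a_j)^2\bigl(1-\theta(C_j)\bigr),
    \qquad\theta\in\{\xi,\psi,\tau\}.
\end{equation}
The set \(\OO\) consists of the ordinal sums with \(C_j=\Pi\) for all \(j\).
The intervals need not exhaust \([0,1]\), so \(M\in\OO\).
Every \(O\in\OO\) is SI, and \(\xi(O)=\tau(O)\) by \eqref{eq:scaling}.

We use the standard quantile representation, see, e.g., \cite{ruschendorf}.
Let \(U\) and \(Z\) be independent and uniform on \((0,1)\), and put
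\begin{equation}\label{eq:quantile}
    V:=Q(U,Z),\qquad Q(t,z):=\inf\{v\in[0,1]:h_v(t)\geq z\}.
\end{equation}
Then \(\{V\leq v\}=\{Z\leq h_v(U)\}\), and hence \((U,V)\sim C\).
Given \((U,V)\), the variable \(Z\) is uniform on the possibly degenerate interval \([h_{V-}(U),h_V(U)]\).
Moreover,
\begin{equation}\label{eq:moment}
    \E[ZV]=\int_0^1\E\bigl[Z\one_{\{Z>h_v(U)\}}\bigr]\de v
    =\int_0^1\frac{1-\E[h_v(U)^2]}2\de v=\frac{4-\xi(C)}{12}.
\end{equation}

\section{The footrule bound under DCD}\label{sec:footrule}

We begin with exact formulas for the two gaps in \eqref{eq:main}.

\begin{lemma}\label{lem:identities}
For every copula \(C\) and arbitrary real numbers \(c(v)\),
\begin{align}
    3\tau(C)-\xi(C)-2\psi(C)&=12\,\E\bigl[C(U,V)-C(V,V)-Z(U-V)\bigr],\label{eq:gap1}\\
    \psi(C)-\xi(C)&=6\int_0^1\!\!\int_0^1\bigl(h_v(t)-c(v)\bigr)\bigl(\one_{\{t\leq v\}}-h_v(t)\bigr)\de t\de v.\label{eq:gap2}
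\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, \eqref{eq:tau}, \eqref{eq:moment} and \(\E[ZU]=1/4\), the right-hand side of \eqref{eq:gap1} is
\[
    3(\tau+1)-2(\psi+2)-3+(4-\xi)=3\tau-\xi-2\psi.
\]
Since \(\int_0^1(\one_{\{t\leq v\}}-h_v(t))\de t=0\), the inner integral in \eqref{eq:gap2} equals \(C(v,v)-\int_0^1h_v(t)^2\de t\), whatever the value of \(c(v)\).
Integration over \(v\) gives \eqref{eq:gap2}.
\end{proof}

The DCD condition makes both integrands nonnegative.

\begin{proposition}\label{prop:dcd}
Let \(C\) be DCD.
\begin{enumerate}
\item[(i)] We have \(\xi(C)+2\psi(C)\leq3\tau(C)\), with equality if and only if \(h_{v-}(t)=h_v(t)=\sigma_v(t)\) for \(\mu_C\)-a.e.\ \((t,v)\) with \(t\neq v\).
\item[(ii)] We have \(\xi(C)\leq\psi(C)\), and equality implies that \(C\) is SI.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix \(v\in(0,1)\) and put \(c(v):=\lim_{t\uparrow v}\sigma_v(t)\in[0,1]\).
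For a.e.\ \(t\), the derivative of \(\sigma_v\) at \(t\) equals \((h_v(t)-\sigma_v(t))/(t-v)\) and is nonpositive.
Hence
\begin{equation}\label{eq:signs}
    h_v\geq\sigma_v\geq c(v)\ \text{ a.e.\ on }(0,v),
    \qquad
    h_v\leq\sigma_v\leq c(v)\ \text{ a.e.\ on }(v,1).
\end{equation}

(i) For \(t\) outside a single null set, \eqref{eq:signs} holds for all rational \(v\).
The map \(v\mapsto\sigma_v(t)\) is continuous at every \(v\neq t\).
Approximating \(v>t\) by rationals from below and \(v<t\) by rationals from above, we obtain for such \(t\)
\[
    h_{v-}(t)\geq\sigma_v(t)\ \text{ for all }v>t,
    \qquad
    h_v(t)\leq\sigma_v(t)\ \text{ for all }v<t.
\]
Since \(h_{V-}(U)\leq Z\leq h_V(U)\), almost surely \(Z\geq\sigma_V(U)\) on \(\{U<V\}\) and \(Z\leq\sigma_V(U)\) on \(\{U>V\}\).
The integrand in \eqref{eq:gap1} vanishes on \(\{U=V\}\) and equals \((U-V)(\sigma_V(U)-Z)\geq0\) elsewhere.
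This proves the inequality.
Equality means that \(Z=\sigma_V(U)\) a.s.\ on \(\{U\neq V\}\).
In view of the conditional law of \(Z\) given \((U,V)\), this is the stated condition.

(ii) By \eqref{eq:signs}, the integrand in \eqref{eq:gap2} is nonnegative.
Suppose that \(\xi(C)=\psi(C)\).
Then, for a.e.\ \(v\), we have \(h_v\in\{c(v),1\}\) a.e.\ on \((0,v)\) and \(h_v\in\{0,c(v)\}\) a.e.\ on \((v,1)\).
Fix such a \(v\).
By monotonicity, there are \(a\leq v\leq b\) such that \(\sigma_v>c(v)\) on \((0,a)\), \(\sigma_v=c(v)\) on \((a,b)\setminus\{v\}\), and \(\sigma_v<c(v)\) on \((b,1)\).
On \((a,b)\), the section \(C(\cdot,v)\) is affine with slope \(c(v)\).
By \eqref{eq:signs}, its slope is \(1\) on \((0,a)\) and \(0\) on \((b,1)\).
Thus \(C(\cdot,v)\) is concave for a.e.\ \(v\), and by continuity for every \(v\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:dcd} gives \eqref{eq:main} and \(\xi\leq\psi\).
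Every copula satisfies \(\psi\leq\sqrt\xi\) by \cite[Thm.~2.1]{rockel-footrule}, so \((\xi(C),\psi(C))\in\mathcal R\).

For sharpness, consider the SI copula \(\alpha M+(1-\alpha)\Pi\) with \(\alpha\in[0,1]\).
By \eqref{eq:xi}--\eqref{eq:tau}, it has \(\xi=\alpha^2\), \(\psi=\alpha\) and \(\tau=(\alpha^2+2\alpha)/3\).
Let \(C\) be the ordinal sum with this single component on \((0,a)\).
Then \(C\) is SI, and \eqref{eq:scaling} gives
\[
    1-\xi(C)=a^2(1-\alpha^2),\qquad
    1-\psi(C)=a^2(1-\alpha),\qquad
    3\tau(C)=\xi(C)+2\psi(C).
\]
Given \((x,y)\in\mathcal R\) with \(y<1\), choose \(\alpha=(y-x)/(1-y)\in[0,y]\) and \(a^2=(1-y)/(1-\alpha)\in(0,1]\).
Then \(\psi(C)=y\) and \(1-\xi(C)=(1-y)(1+\alpha)=1-x\).
The remaining point \((1,1)\) is attained by \(M\).
\end{proof}

Applying the theorem to the copula of \((U,1-V)\) gives the corresponding lower bound for \(-\tau\) under negative dependence.
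The next example shows that the hypothesis has really been weakened.

\begin{example}[DCD implies neither LTD nor RTI]\label{ex:dcd}
Let \(a\) be the continuous function with \(a(0)=0\) and slopes \(\frac12,1,0,0,0,0,-1,-\frac12\) on the eight consecutive intervals of length \(1/8\).
Put \(b(v):=(\frac18-|v-\frac12|)_+\) and
\[
    C(u,v):=uv+a(u)b(v).
\]
Both \(a\) and \(b\) are \(1\)-Lipschitz and vanish at \(0\) and \(1\), so \(C\) is a checkerboard copula.
If \(b(v)=0\), then \(\sigma_v\) is constant.
Otherwise \(3/8<v<5/8\), and
\[
    \frac{\sigma_v(u)-v}{b(v)}=\frac{a(u)-a(v)}{u-v}=
    \begin{cases}
        \frac12(\frac38-u)/(v-u),&0\leq u\leq\frac18,\\
        (\frac14-u)/(v-u),&\frac18\leq u\leq\frac14,\\
        0,&\frac14\leq u\leq\frac34,\ u\neq v.
    \end{cases}
\]
This function is non-increasing, and by the symmetry \(a(u)=a(1-u)\) it is also non-increasing on \([3/4,1]\).
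Hence \(C\) is DCD.
However, \(C(u,\frac12)/u\) equals \(9/16\) at \(u=1/8\) and \(19/32\) at \(u=1/4\).
So \(C\) is not LTD, and by symmetry it is not RTI.
In particular, \(C\) is not SI.
\end{example}

\section{Kendall comparisons under stochastic order}\label{sec:pairs}

In this section, all distribution functions are continuous on \([0,1]\), with value \(0\) at \(0\) and value \(1\) at \(1\).
For \(F\geq G\) and independent \(X\sim F\), \(Y\sim G\), put
\[
    \kappa(F,G):=\Prob(X<Y)-\Prob(X>Y)=2\int(F-G)\de F=2\int(F-G)\de G\in[0,1].
\]

\begin{theorem}\label{thm:pairs}
If \(F\geq G\geq H\), then
\begin{gather}
    3\int(F-G)^2\de F\leq\kappa(F,G)^{3/2},\label{eq:power}\\
    \max\{\kappa(F,G),\kappa(G,H)\}\leq\kappa(F,H)\leq\Bigl(\sqrt{\kappa(F,G)}+\sqrt{\kappa(G,H)}\Bigr)^2.\label{eq:triangle}
\end{gather}
\end{theorem}

The order-violation bound \cite[Thm.~3.1]{rockel-kendall} is equivalent to \eqref{eq:power} with the exponent \(1\) in place of \(3/2\).
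The larger exponent will show that, when \(\tau-\xi\) is small, most pairs of conditional laws have \(\kappa\) close to \(0\) or to \(1\).

\begin{proof}
We use the chain rule for continuous functions of bounded variation.
Put \(\alpha:=F-G\geq0\) and \(k(y):=2\int_0^y\alpha\de F\).
Then \(\alpha(y)^2=2\int_0^y\alpha\de F-2\int_0^y\alpha\de G\leq k(y)\), and therefore
\[
    3\int\alpha^2\de F=\frac32\int\alpha\de k\leq\frac32\int\sqrt k\de k=k(1)^{3/2}.
\]
This is \eqref{eq:power}.

The first inequality in \eqref{eq:triangle} follows from \(\kappa(F,H)=2\int(F-H)\de F=2\int(F-H)\de H\), since \(F-H\) dominates both \(F-G\) and \(G-H\).
For the second, put \(\gamma:=G-H\geq0\).
Since \(F=G+\alpha\),
\begin{equation}\label{eq:cross}
    \kappa(F,H)=2\int(\alpha+\gamma)\de F=\kappa(F,G)+\kappa(G,H)+2\int\gamma\de\alpha.
\end{equation}
For \(\lambda>0\), the function \(\Phi:=\frac12\lambda^2\alpha^2-\frac12(\gamma-\lambda\alpha)_+^2\) vanishes at \(0\) and \(1\) and satisfies
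\[
    \mathrm d\Phi=\lambda\gamma\de\alpha+\lambda(\lambda\alpha-\gamma)_+\de\alpha-(\gamma-\lambda\alpha)_+\de\gamma.
\]
As measures, \(-\mathrm d\alpha\leq\mathrm dG\) and \(\mathrm d\gamma\leq\mathrm dG\).
Hence
\[
    \lambda\int\gamma\de\alpha
    =-\lambda\int(\lambda\alpha-\gamma)_+\de\alpha+\int(\gamma-\lambda\alpha)_+\de\gamma
    \leq\lambda^2\int\alpha\de G+\int\gamma\de G.
\]
Thus \(2\int\gamma\de\alpha\leq\lambda\,\kappa(F,G)+\kappa(G,H)/\lambda\).
Taking the infimum over \(\lambda\) and inserting the result in \eqref{eq:cross} completes the proof.
\end{proof}

The next lemma turns distances that are mostly close to \(0\) or \(1\) into a partition.
Its proof adapts the pivot method of Ailon, Charikar and Newman \cite{ailon} for correlation clustering.

\begin{lemma}\label{lem:cluster}
Let \(d_{ij}=d_{ji}\in[0,1]\), \(1\leq i,j\leq n\), satisfy \(d_{ii}=0\) and
\[
    \max\{d_{ij},d_{jk}\}\leq d_{ik}\leq d_{ij}+d_{jk}\qquad\text{for }i<j<k.
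\]
Then \(\{1,\dots,n\}\) has a partition into intervals such that
\[
    \sum_{i<j}|d_{ij}^2-\chi_{ij}|\leq10\sum_{i<j}d_{ij}^2(1-d_{ij}),
\]
where \(\chi_{ij}=0\) if \(i\) and \(j\) lie in the same interval and \(\chi_{ij}=1\) otherwise.
\end{lemma}

\begin{proof}
Call \(10d^2(1-d)-|d^2-\chi|\) the \emph{surplus} of a pair at distance \(d\).
For \(\chi=0\) and \(\chi=1\), it equals
\[
    s_0(d):=9d^2-10d^3
    \quad\text{and}\quad
    s_1(d):=11d^2-10d^3-1=(1-d)(10d^2-d-1),
\]
respectively.
We need a partition with nonnegative total surplus.
Note that \(s_0\geq0\) on \([0,\frac12]\) and \(s_1\geq0\) on \([\frac12,1]\).

We first show that
\begin{equation}\label{eq:triple}
    S:=s_1(a)+s_1(b)+s_0(c)\geq0
    \qquad\text{if }0\leq a,b\leq\tfrac12<c\leq a+b.
\end{equation}
Since \(s_1\) increases on \([0,\frac12]\), we may assume \(a+b=c\).
Then
\[
    S=20c^2(1-c)+(30c-22)ab-2,
    \qquad
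    \frac{2c-1}4\leq ab\leq\frac{c^2}4.
\]
If \(c\leq11/15\), the upper bound for \(ab\) gives \(S\geq\frac12(29c^2-25c^3)-2\).
This expression increases on \([\frac12,\frac{11}{15}]\) and equals \(1/16\) at \(c=\frac12\).
If \(c\geq11/15\), the lower bound for \(ab\) gives \(S\geq\frac12(1-c)(40c^2-30c+7)\geq0\), because the quadratic factor has no real root.
This proves \eqref{eq:triple}.

For each \(p\), the set \(B_p:=\{i:d_{ip}\leq\frac12\}\) is an interval containing \(p\).
For \(i<j\), let \(m_p(i,j)\) be \(s_0(d_{ij})\) if both indices lie in \(B_p\), let it be \(s_1(d_{ij})\) if exactly one does, and let it be \(0\) otherwise.
We claim that
\begin{equation}\label{eq:pivot}
    \sum_p\sum_{i<j}m_p(i,j)\geq0.
\end{equation}
The terms with \(p\in\{i,j\}\) are nonnegative.
We group the remaining terms by triples \(i<j<k\), each of which contributes \(m_k(i,j)+m_i(j,k)+m_j(i,k)\).
One of these three terms can be negative only if exactly two of the three distances are at most \(\frac12\).
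In that case \(d_{ij},d_{jk}\leq\frac12<d_{ik}\), and the contribution is \(s_1(d_{ij})+s_1(d_{jk})+s_0(d_{ik})\), which is nonnegative by \eqref{eq:triple}.
This proves \eqref{eq:pivot}.

Now choose \(p\) with \(\sum_{i<j}m_p(i,j)\geq0\) and make \(B_p\) one interval of the partition.
The pairs meeting \(B_p\) then have nonnegative total surplus.
A pair on opposite sides of \(B_p\) has distance larger than \(\frac12\) and is separated, so its surplus is nonnegative.
By induction on \(n\), the indices to the left of \(B_p\) and those to the right can each be partitioned with nonnegative total surplus.
\end{proof}

\section{From Kendall comparisons to stability}\label{sec:stability}

Write \(\Gamma(C):=\tau(C)-\xi(C)\).
We first prove the lower bound in \eqref{eq:stability} for copulas with finitely many conditional laws, and afterwards pass to the limit.
As in \cite{rockel-kendall}, both coefficients are decomposed into contributions from pairs of conditional laws.

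\begin{proposition}\label{prop:strips}
Let \(C\) be a copula with \(h_v(t)=F_i(v)\) for \(t\in I_i:=(\frac{i-1}n,\frac in)\), where \(F_1\geq\dots\geq F_n\) are continuous.
Then there is \(O\in\OO\) with \(D_1(C,O)\leq5\,\Gamma(C)\).
\end{proposition}

\begin{proof}
Put \(\kappa_{ij}:=\kappa(F_i,F_j)\) for \(i\leq j\).
Two observations from the same strip contribute zero to Kendall's tau, so \(\tau(C)=2n^{-2}\sum_{i<j}\kappa_{ij}\).
Integration by parts gives \(\int F_i\de F_j+\int F_j\de F_i=1\) and \(\int F_i^2\de F_j=1-2\int F_iF_j\de F_i\).
Consequently,
\[
    \int F_i(1-F_i)\de F_j+\int F_j(1-F_j)\de F_i=\frac13-\int(F_i-F_j)^2\de F_i.
\]
Since \(n^{-1}\sum_jF_j(v)=v\), formula \eqref{eq:xi} becomes
\[
    \xi(C)=1-\frac6{n^2}\sum_{i,j}\int F_i(1-F_i)\de F_j=\frac6{n^2}\sum_{i<j}\int(F_i-F_j)^2\de F_i.
\]
By \eqref{eq:power}, it follows that
\begin{equation}\label{eq:gap-pairs}
    \Gamma(C)\geq\frac2{n^2}\sum_{i<j}\kappa_{ij}\bigl(1-\sqrt{\kappa_{ij}}\bigr).
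\end{equation}

By \eqref{eq:triangle}, Lemma~\ref{lem:cluster} applies to \(d_{ij}=\sqrt{\kappa_{ij}}\).
Merge the strips \(I_i\) into blocks according to the resulting partition, and let \(O\in\OO\) be the ordinal sum over these blocks.
Let \(V\) be as in \eqref{eq:quantile}, and put \(Y:=a+(b-a)Z\) when \(U\) lies in the block \((a,b)\).
Then \((U,Y)\sim O\), and
\[
    D_1(C,O)\leq\int_0^1\E\bigl|\one_{\{V\leq v\}}-\one_{\{Y\leq v\}}\bigr|\de v=\E|V-Y|.
\]
Next we bound displacement by discordance, as in the Diaconis--Graham inequality \cite{diaconis}.
Since \(V\) and \(Y\) are uniform, \(V-Y=\E[\one_{\{V'<V\}}-\one_{\{Y'<Y\}}\mid U,Z]\) and ties have probability zero.
Hence \(\E|V-Y|\leq\Prob(A)\), where \(A:=\{(V-V')(Y-Y')<0\}\).

Condition on \(U\in I_i\) and \(U'\in I_j\) with \(i\leq j\).
If the two strips lie in different blocks, then \(Y<Y'\), and \(A\) has conditional probability \(\Prob(V>V')=(1-\kappa_{ij})/2\).
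If they lie in the same block, then \(Y<Y'\) is equivalent to \(Z<Z'\), which implies \(V\leq V'\) because \(F_i\geq F_j\).
In this case \(A\) has conditional probability \(\Prob(V<V')-\Prob(Z<Z')=\kappa_{ij}/2\).
Summing over the strips and using Lemma~\ref{lem:cluster} and \eqref{eq:gap-pairs}, we get
\[
    D_1(C,O)\leq\frac1{n^2}\sum_{i<j}|\kappa_{ij}-\chi_{ij}|
    \leq\frac{10}{n^2}\sum_{i<j}\kappa_{ij}\bigl(1-\sqrt{\kappa_{ij}}\bigr)\leq5\,\Gamma(C).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lipschitz}
For all copulas \(B,C\) and all \(O\in\OO\),
\[
    |\Gamma(C)-\Gamma(B)|\leq20\,D_1(C,B)
    \qquad\text{and}\qquad
    \Gamma(C)\leq6\,D_1(C,O).
\]
\end{lemma}

\begin{proof}
With \(\Delta:=\partial_1C-\partial_1B\), equations \eqref{eq:xi}, \eqref{eq:tau} and \eqref{eq:symmetry} give
\[
    \Gamma(C)-\Gamma(B)=-\iint\Delta\,(4\partial_2C+4\partial_2B+6\partial_1C+6\partial_1B).
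\]
This implies the first bound.
For \(B=O\), we have \(\Gamma(O)=0\), and the identity reads
\[
    \Gamma(C)=-\iint\Delta\,\omega-6\iint\Delta^2,
    \qquad\omega:=4\partial_2C+4\partial_2O+12\partial_1O.
\]
Fix \(v\) and regard \(\Delta\) and \(\omega\) as functions of the first variable.
Let \((a,b)\) be the block of \(O\) containing \(v\), and put \(a=b=v\) if there is none.
Then \(\partial_1O\) is \(1\) on \((0,a)\), constant on \((a,b)\), and \(0\) on \((b,1)\).
Let \(s,t\in(0,1)\setminus\{a,b\}\) satisfy \(\Delta(s)<0<\Delta(t)\), which forces \(s<b\) and \(t>a\).
If \(s<t\), then \(\omega(s)-\omega(t)\leq12\), since \(\partial_2C\) and \(\partial_2O\) are non-decreasing.
If \(s>t\), then both points lie in \((a,b)\), and \(\omega(s)-\omega(t)\leq8\).
The positive and negative parts of \(\Delta\) both have integral \(\frac12\int|\Delta|\de u\).
Hence \(-\int\Delta\,\omega\de u\leq6\int|\Delta|\de u\), and integration over \(v\) proves the second bound.
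\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let \(C\) be SI.
The upper bound in \eqref{eq:stability} follows from Lemma~\ref{lem:lipschitz}.
For the lower bound, let \(C_n\) be the copula whose conditional distribution function on \(I_i\) is
\[
    F_i(v):=n\Bigl(C\bigl(\tfrac in,v\bigr)-C\bigl(\tfrac{i-1}n,v\bigr)\Bigr).
\]
The \(F_i\) are continuous, and they decrease in \(i\) by concavity of the sections.
Since \(F_i(v)\) is the average over \(I_i\) of the monotone \([0,1]\)-valued function \(h_v\), we have \(D_1(C,C_n)\leq1/n\).
Proposition~\ref{prop:strips} and Lemma~\ref{lem:lipschitz} give
\[
    D_1(C,\OO)\leq\frac1n+5\,\Gamma(C_n)\leq5\,\Gamma(C)+\frac{101}n.
\]
Letting \(n\to\infty\) proves \eqref{eq:stability}.

We know that \(\Gamma\) vanishes on \(\OO\).
Conversely, let \(C\) be DCD with \(\Gamma(C)=0\).
Then \(\xi(C)=\psi(C)\) by \eqref{eq:main}, so \(C\) is SI by Proposition~\ref{prop:dcd}(ii).
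By \eqref{eq:stability}, there are \(O_n\in\OO\) with \(D_1(C,O_n)\to0\).
Let \(A_n\subseteq[0,1]\) be the complement of the union of the open blocks of \(O_n\).
These sets are compact and contain \(0\) and \(1\).
After passing to a subsequence, they converge in the Hausdorff metric to a compact set \(A\).
Let \(O\in\OO\) have the components of \([0,1]\setminus A\) as its blocks.

We check that \(O_n(u,v)\to O(u,v)\), where by symmetry we may assume \(u\leq v\).
If \([u,v]\) lies in a block of \(O\), then for large \(n\) it lies in a block of \(O_n\).
The endpoints of these blocks converge to those of the block of \(O\), and the claim follows.
Otherwise there is \(z\in A\cap[u,v]\).
Then \(O(u,v)=u\) and
\[
    0\leq u-O_n(u,v)\leq z-O_n(z,z)\leq\operatorname{dist}(z,A_n)\to0.
\]
Finally, \(\int_0^1|C(u,v)-O_n(u,v)|\de v\leq D_1(C,O_n)\to0\) for every \(u\).
By dominated convergence and continuity, \(C=O\).
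\end{proof}

\section{The Kendall bound for several predictors}\label{sec:multi}

Let now \(h_v(\mathbf u):=\Prob(V\leq v\mid\bU=\mathbf u)\) for \(\mathbf u\in[0,1]^d\).
We say that \(V\) is \emph{stochastically increasing} in \(\bU\) if the conditional distribution can be chosen so that every \(h_v\) is non-increasing in each coordinate.
For uniform \(V\), the coefficient of \cite{azadkia} is \(\xi(V|\bU)=6\int_0^1\E[h_v(\bU)^2]\de v-2\).
The representation \(V=Q(\bU,Z)\) from \eqref{eq:quantile} and the identity \eqref{eq:moment} remain valid, and under stochastic increasingness \(Q\) is non-decreasing in all \(d+1\) arguments.

\begin{lemma}\label{lem:noise}
For every uniformly distributed function \(T\) of \(\bU\),
\[
    1-\tau(Z,V)\geq\max\Bigl\{\xi(V|\bU),\ \frac{\xi(V|\bU)+2\psi(T,V)}3\Bigr\}.
\]
\end{lemma}

By \eqref{eq:moment}, Spearman's rho of \((Z,V)\) is \(1-\xi(V|\bU)\).
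The first of the two bounds is therefore the Cap\'era\`a--Genest inequality \cite{caperaa} for the pair \((Z,V)\).

\begin{proof}
We have \(\Prob(Z'>z,V'\leq v)=\E[(h_v(\bU)-z)_+]\), and \(x_+\geq kx\) for all \(k\in[0,1]\).
The choices \(k=h_v(\bU)\) and \(k=\one_{\{T\leq v\}}\) give
\[
    \Prob(Z'>z,V'\leq v)\geq\max\bigl\{\E[h_v(\bU)^2],\ \Prob(T\leq v,V\leq v)\bigr\}-zv.
\]
Integrating over the law of \((Z,V)\) and writing \(\xi=\xi(V|\bU)\), we obtain
\[
    \frac{1-\tau(Z,V)}4\geq\frac{\max\{\xi,\psi(T,V)\}+2}6-\frac{4-\xi}{12},
\]
which is the claim.
\end{proof}

We use the FKG inequality \cite{fkg} in the following form.
If a probability mass function \(\nu\) on \(\{-1,1\}^m\) satisfies \(\nu(s\vee r)\nu(s\wedge r)\geq\nu(s)\nu(r)\) for all \(s,r\), then any two non-decreasing functions have nonnegative covariance under \(\nu\).
It yields a Poincar\'e-type inequality for monotone functions on the cube; see \cite{duminil} for related variance bounds.

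\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Lemma~\ref{lem:noise}, both inequalities follow from
\begin{equation}\label{eq:poincare}
    \sum_{i=1}^d\tau(U_i,V)+\tau(Z,V)\geq1.
\end{equation}
The vector \(X:=(\bU,Z)\) has an \(\mathrm{MTP}_2\) density \(f\).
Put \(S_i:=\sgn(X_i-X_i')\) and condition on \(X\wedge X'\) and \(X\vee X'\).
For \(s\in\{-1,1\}^{d+1}\), let \(x(s)\) have \(i\)th coordinate \(\max\{X_i,X_i'\}\) if \(s_i=1\) and \(\min\{X_i,X_i'\}\) if \(s_i=-1\).
Then \(X=x(S)\) and \(X'=x(-S)\).
The conditional law \(\nu\) of \(S\) is proportional to \(f(x(s))f(x(-s))\).
It is invariant under \(s\mapsto-s\), and it satisfies the FKG condition because each of the two factors does.

The function \(g(s):=\sgn\bigl(Q(x(s))-Q(x(-s))\bigr)\) is non-decreasing and odd, so it has mean zero under \(\nu\).
The function \(\sum_is_i-g(s)\) is also non-decreasing, since raising one coordinate increases the sum by \(2\) and \(g\) by at most \(2\).
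The FKG inequality gives \(\E_\nu[g(S)\sum_iS_i]\geq\E_\nu[g(S)^2]\).
As \(g(S)=\sgn(V-V')\) and \(V\neq V'\) almost surely, taking expectations proves \eqref{eq:poincare}.

For sharpness, put \(\pi_i:=(1-\sum_{j\leq i}t_j)/(1-\sum_{j<i}t_j)\in(0,1]\).
For each \(i\), choose a partition of \([0,1]\) into finitely many intervals whose squared lengths sum to \(\pi_i\).
Let \(a_i(u)\) and \(\ell_i(u)\) be the left endpoint and the length of the interval containing \(u\).
With \(U_1,\dots,U_d,Z\) independent and uniform, define
\[
    V_{d+1}:=Z,\qquad V_i:=a_i(U_i)+\ell_i(U_i)V_{i+1},\qquad V:=V_1.
\]
Then \(V\) is uniform and non-decreasing in each \(U_i\).
Given \(\bU\), it is uniform on an interval of length \(\prod_i\ell_i(U_i)\).
Hence
\[
    1-\xi(V|\bU)=6\int_0^1\E\bigl[h_v(\bU)(1-h_v(\bU))\bigr]\de v=\prod_i\pi_i=1-\sum_it_i.
\]
Let \(J\) be the first index \(i\) for which \(U_i\) and \(U_i'\) lie in different intervals, with \(J=d+1\) if there is none.
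Then \(\sgn(V-V')=S_J\) almost surely.
On \(\{J\neq i\}\), exchanging \(U_i\) and \(U_i'\) reverses \(S_i\) and preserves \(J\) and \(S_J\).
Therefore
\[
    \tau(U_i,V)=\Prob(J=i)=\pi_1\cdots\pi_{i-1}(1-\pi_i)=t_i.\qedhere
\]
\end{proof}

\begin{example}[A condition on the predictors is needed]
Let \(U_2=1-U_1\) and \(V=U_1\).
Then \(V\) is stochastically increasing in \((U_1,U_2)\) and \(\xi(V|U_1,U_2)=1\), whereas \(\tau(U_1,V)+\tau(U_2,V)=0\).
Thus the assumption on the law of \(\bU\) cannot be dropped from Theorem~\ref{thm:multi}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ailon}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{J. ACM}, 55(5), Article 23, 2008.

\bibitem{ansari-families}
J.~Ansari and M.~Rockel.
Dependence properties of bivariate copula families.
\emph{Depend. Model.}, 12, 2024.

\bibitem{ansari-rho}
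J.~Ansari and M.~Rockel.
The exact region and an inequality between Chatterjee's and Spearman's rank correlations.
arXiv:2506.15897, 2025.

\bibitem{azadkia}
M.~Azadkia and S.~Chatterjee.
A simple measure of conditional dependence.
\emph{Ann. Statist.}, 49:3070--3102, 2021.

\bibitem{caperaa}
P.~Cap\'era\`a and C.~Genest.
Spearman's \(\rho\) is larger than Kendall's \(\tau\) for positively dependent random variables.
\emph{J. Nonparametr. Stat.}, 2:183--194, 1993.

\bibitem{chatterjee}
S.~Chatterjee.
A new coefficient of correlation.
\emph{J. Amer. Statist. Assoc.}, 116:2009--2022, 2021.

\bibitem{dette}
H.~Dette, K.~F. Siburg, and P.~A. Stoimenov.
A copula-based non-parametric measure of regression dependence.
\emph{Scand. J. Stat.}, 40:21--41, 2013.

\bibitem{diaconis}
P.~Diaconis and R.~L. Graham.
Spearman's footrule as a measure of disarray.
\emph{J. Roy. Statist. Soc. Ser. B}, 39:262--268, 1977.

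\bibitem{duminil}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion.
Sharp phase transition for random-cluster and Potts models via decision trees.
\emph{Ann. of Math.}, 189:75--99, 2019.

\bibitem{fkg}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
\emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{fuchs}
S.~Fuchs, C.~Limbach, and F.~Sch\"urrer.
On exact regions between measures of concordance and Chatterjee's rank correlation for lower semilinear copulas.
arXiv:2507.23316, 2025.

\bibitem{karlin}
S.~Karlin and Y.~Rinott.
Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions.
\emph{J. Multivariate Anal.}, 10:467--498, 1980.

\bibitem{kokol}
D.~Kokol Bukov\v{s}ek and N.~Stopar.
On the exact regions determined by Kendall's tau and other concordance measures.
\emph{Mediterr. J. Math.}, 20, 2023.

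\bibitem{nelsen}
R.~B. Nelsen.
\emph{An Introduction to Copulas}.
Springer, second edition, 2006.

\bibitem{rockel-footrule}
M.~Rockel.
On the exact region between Chatterjee's rank correlation and Spearman's footrule.
arXiv:2509.07232, 2025.

\bibitem{rockel-kendall}
M.~Rockel.
Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence.
arXiv:2606.22074, 2026.

\bibitem{ruschendorf}
L.~R\"uschendorf.
On the distributional transform, Sklar's theorem, and the empirical copula process.
\emph{J. Statist. Plann. Inference}, 139:3921--3927, 2009.

\bibitem{siburg}
K.~F. Siburg and C.~Strothmann.
Stochastic monotonicity and the Markov product for copulas.
\emph{J. Math. Anal. Appl.}, 503, 2021.

\bibitem{trutschnig}
W.~Trutschnig.
On a strong metric on the space of copulas and its induced dependence measure.
\emph{J. Math. Anal. Appl.}, 384:690--705, 2011.

\end{thebibliography}

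\end{document}
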